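\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ubl}{\bar u_-}
\newcommand{\ubr}{\bar u_+}
\newcommand{\ur}{u_+}
\newcommand{\us}{u^\sharp}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Shock waves under time-periodic boundary data]{Short proofs of shock stability for scalar conservation laws with incoming time-periodic boundary data}
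\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Y.~Yuan on shocks for scalar conservation laws on $(-\infty,0)$ with incoming time-periodic boundary data. In the inviscid case the shock is the crossing point of two explicit potentials, and one argument covers moving and stationary shocks. In the viscous case the entropy condition yields an exponentially weighted $L^1$ contraction towards the boundary wave. This determines the final shift before any energy estimate is made, and no continuation argument is needed. Two explicit examples show that the rate for the inviscid shift and the centre of the viscous weights must be corrected in the original statements.
\end{abstract}

\maketitle

\section{Introduction}

We consider the initial-boundary value problem
\begin{equation}\label{ibvp}
\begin{aligned}
&\p_tu+\p_xf(u)=\mu\,\p_x^2u,\qquad x\in\R_-=(-\infty,0),\ t>0,\\
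&u(0,t)=u_b(t),\qquad u(x,0)=u_0(x),
\end{aligned}
\end{equation}
with $\mu\in\{0,1\}$. The initial data have the far-field state $\ubl$. The boundary data are $T$-periodic and incoming:
\begin{equation}\label{inc}\tag{InC}
f'(u_b(t))\le-\delta_b<0 .
\end{equation}
They generate a time-periodic solution $\ur$, the \emph{boundary wave}, which tends to a constant $\ubr$ as $x\to-\infty$. We suppose that $\ubl$ and $\ubr$ form a shock of speed $s\le0$:
\begin{equation}\label{RH}
f(\ubl)-f(\ubr)=s(\ubl-\ubr),\qquad a_+:=f'(\ubr)<s<a_-:=f'(\ubl).
\end{equation}

On the whole line, shock stability goes back to the explicit formulas of Hopf \cite{Hopf} and Lax \cite{Lax}, and to Il'in and Oleinik \cite{IO}, who applied the maximum principle to the anti-derivative of the perturbation. Weighted energy methods were developed by Kawashima and Matsumura \cite{KM} and, for non-convex fluxes, by Matsumura and Nishihara \cite{MN}. Liu and Nishihara \cite{LN} carried them to the half-line with constant boundary data. Space-periodic perturbations were studied by Xin, Yuan and Yuan \cite{XYY1,XYY2}.

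Time-periodic boundary data were treated by Yuan \cite{Y}. For $\mu=0$, Theorem~2.2 of \cite{Y} says that the boundary wave eventually fills the region to the right of a single shock, and locates that shock. Its proof uses generalized characteristics, divides, a differential inequality that forces two curves to merge, and several applications of Green's formula. For $\mu=1$, Theorem~2.5 of \cite{Y} gives convergence to the superposition of a viscous shock and the boundary wave. There the shift is coupled to a boundary trace that is controlled only at third order, so five energy estimates have to be closed together under an a priori assumption.

This paper reproves both theorems, including the construction of the boundary waves. No result of \cite{Y} is used.

For $\mu=0$ we write $u=\p_x\min\{A,B\}$, where $A$ is built from the initial data and $B$ from the boundary data. Near $x=st$, the difference $A-B$ is strictly increasing in $x$ for large $t$. Its zero is the shock, and the equation $A=B$ gives its position. Formulas of this kind in a quarter plane are due to LeFloch \cite{LF} and to Joseph and Veerappa Gowda \cite{JG}; we verify the simple case that we need. On the whole line, Ding, Yuan and Yuan \cite{DYY} have recently located shocks in the same way, as crossing points of two potentials.

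For $\mu=1$ the main observation is the following. By Oleinik's entropy condition, every chord of $f$ from $\ubr$ to a state of the profile has slope at most $s<0$. Hence $u-\ur$ is transported away from the boundary \emph{everywhere}, even to the left of the shock. One $L^1$ estimate with the weight $e^{\lambda x}$ then gives exponential decay of $u-\ur$ near the boundary and of its flux through the boundary. This fixes the final shift and reduces the problem to the whole line. The same estimate constructs $\ur$, with no smallness condition. On the line, the maximum principle replaces the a priori assumption, and one energy estimate proves convergence. Its weight combines those of \cite{KM} and \cite{MN}. Exponential weights for travelling waves go back to Sattinger \cite{Sat}, and $L^1$ contraction was applied to boundary layers by Freist\"uhler and Serre \cite{FS}.

Two details of the statements in \cite{Y} are false as printed. The inviscid shift does not converge at the rate $t^{-1/2}$ for all integrable perturbations, and the weights in the viscous theorem cannot be centred at $x=0$. We give a counterexample to each and prove the corrected assertions. All other conclusions of the two theorems are proved as stated.

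Section~2 states the results. Section~3 collects the classical tools and constructs the boundary waves. Sections~4 and~5 treat the inviscid and the viscous shock.

\section{Main results}

\emph{Notations.} Let $I$ be the smallest closed interval containing the essential range of $u_b$. In both settings below, \eqref{inc} gives $f'\le-\delta_b$ on $I$. We write $\bar u_b$ for the mean of $u_b$, $\norm{\cdot}$ for the $L^2$ norm in $x$, and $\langle x\rangle=(1+x^2)^{1/2}$. The letters $c,C$ denote positive constants independent of $x$ and $t$.

\subsection{The inviscid shock}
Let $\mu=0$, and let $f\in C^2$ be strictly convex in the sense $f''>0$. Define $\ubr\in I$ by $f(\ubr)=T^{-1}\int_0^Tf(u_b)\,dt$, and set
\[
P(x)=\int_x^0(u_0-\ubl)\,dy,\qquad M=P(-\infty),\qquad Q(t)=\int_0^t[f(u_b)-f(\ubr)]\,d\tau .
\]
The function $Q$ is $T$-periodic.

\begin{lemma}[Inviscid boundary wave]\label{lem-per0}
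Let $u_b\in L^\infty$ be $T$-periodic and satisfy \eqref{inc}. There is a unique $T$-periodic entropy solution $\ur$ in $x<0$ with values in $I$ and trace $u_b$ at $x=0$. It satisfies $|\ur-\ubr|\le C/|x|$.
\end{lemma}

\begin{theorem}\label{thm0}
Let $u_b$ be as in Lemma~\ref{lem-per0}, let $\ubl>\ubr$, and let \eqref{RH} hold with $s\le0$. Suppose that $u_0-\ubl\in L^1\cap L^\infty(\R_-)$ and that, for some $X_I<0$,
\begin{equation}\label{hyp0}
f'(u_0)<0\ \text{ a.e.\ on }(X_I,0),\qquad \sup_{x\le X_I}P(x)<\min Q .
\end{equation}
Then there are $T_S>0$ and a Lipschitz curve $X$, unique for $t>T_S$, such that for $t>T_S$ the entropy solution of \eqref{ibvp} satisfies
\begin{equation}\label{structure}
u(x,t)=\begin{cases}\ubl+O(t^{-1/2}),&x<X(t),\\ \ur(x,t)=\ubr+O(|x|^{-1}),&X(t)<x<0.\end{cases}
\end{equation}
Put $\kappa=(a_--s)/2$ and $\omega(t)=\sup_{y\le-\kappa t}|M-P(y)|$, so that $\omega(t)\to0$ as $t\to\infty$.
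\begin{enumerate}
\item[(i)] If $s<0$, then
\begin{equation}\label{rate}
|X(t)-st-X_\infty|\le C\big(t^{-1}+\omega(t)\big),\qquad X_\infty=\frac{\max Q-M}{\ubr-\ubl}.
\end{equation}
\item[(ii)] If $s=0$, there is a unique $T$-periodic curve $X_{\rm per}<0$ with $X(t)-X_{\rm per}(t)\to0$. In fact $|X(t)-X_{\rm per}(t)|\le C\omega(t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Y} the bound in \eqref{rate} is stated as $Ct^{-1/2}$, although the proof there ends with an error $o(1)$. Estimate \eqref{rate} gives that bound if $\int_{-\infty}^y(u_0-\ubl)=O(|y|^{-1/2})$, and gives $C/t$ for compactly supported perturbations. For general integrable perturbations the bound $Ct^{-1/2}$ fails; see Remark~\ref{rem-ex0}.
\end{remark}

\subsection{The viscous shock}
Let $\mu=1$ and $f\in C^4$, not necessarily convex. Assume \eqref{RH} and Oleinik's condition, which we write as
\begin{equation}\label{E}\tag{E}
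\frac{f(v)-f(\ubr)}{v-\ubr}<s\qquad\text{for $v$ strictly between $\ubl$ and $\ubr$}.
\end{equation}
Fix a profile $\phi$, that is, a solution of
\begin{equation}\label{profile}
\phi'=f(\phi)-f(\ubr)-s(\phi-\ubr),\qquad\phi(\pm\infty)=\bar u_\pm .
\end{equation}
The states $\bar u_\pm$ are consecutive simple zeros of the right side. Hence $\sigma=(\phi-\ubl)/(\ubr-\ubl)$ satisfies $\sigma'>0$, and $|\phi^{(k)}(\xi)|\le C|\phi'(\xi)|\le Ce^{-c|\xi|}$ for $1\le k\le4$.

\begin{lemma}[Viscous boundary wave]\label{lem-per1}
Let $u_b\in H^3_{\rm per}(0,T)$ satisfy \eqref{inc}. There are a $T$-periodic solution $\ur$ in $x<0$, with values in $I$ and boundary value $u_b$, and a constant $\ubr\in I$, such that $p:=\ur-\ubr$ satisfies
\begin{equation}\label{pdecay}
|p|\le C|I|e^{\theta x},\qquad |\p_x^kp|\le Ce^{\theta x}\quad(k\le3).
\end{equation}
Here $C,\theta>0$ depend only on $f$, $T$ and a bound for $\norm{u_b}_{H^3_{\rm per}}$. No other $T$-periodic solution with boundary value $u_b$ takes its values in a compact interval on which $f'<0$.
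\end{lemma}

In particular, $\ur$ agrees with the small periodic solution of \cite{Y}. Write $g_Y(x,t)=g(x-st-Y)$. The ansatz of \cite{Y} and the initial anti-derivative are
\[
\us=\ubl(1-\sigma_\X)+\ur\sigma_\X=\phi_\X+p\,\sigma_\X,\qquad U_0(x)=\int_{-\infty}^x\big(u_0(y)-\us(y,0)\big)\,dy ,
\]
where $\X(0)=\X_0$ and $\X(t)$ solves
\begin{multline}\label{ode}
\X'\int_{-\infty}^0(\ur-\ubl)\p_x\sigma_\X\,dx=\int_{-\infty}^0\big(f(\ur)-f(\ubr)-\p_xp-sp\big)\p_x\sigma_\X\,dx\\
+\Big[f(\ubr)-f(\phi_\X)-\p_x(u-\us)+(f(u_b)-f(\ubr))(1-\sigma_\X)-p\,\p_x\sigma_\X\Big]_{x=0}.
\end{multline}
As in \cite[Section 5.1]{Y}, $\X_0$ is fixed by $U_0(0)=0$. We assume the compatibility condition $u_0(0)=u_b(0)$, without which no solution is continuous in $H^2$ at $t=0$. At time $t$ we use the norms
\[
|g|_r^2=\int\langle x-st-\X_0\rangle^r g^2\,dx,\qquad\norm{g}_{H^l_\beta}^2=\sum_{k=0}^l|\p_x^kg|_{\beta+k}^2 .
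\]
Moving the centre of the weight by a bounded amount gives equivalent norms.

\begin{theorem}\label{thm1}
Assume \eqref{RH} with $s<0$, and \eqref{E}. There is $\eps_0>0$, depending only on $f,\phi,T$, with the following property. Let $u_b$ be as in Lemma~\ref{lem-per1}, with far-field state $\ubr$. Suppose that $U_0\in H^3_\beta$ for some $\beta>0$ and that
\begin{equation}\label{small}
\eps:=\norm{U_0}_{W^{1,\infty}}+|\X_0|^{-1}+\norm{u_b-\bar u_b}_{H^3_{\rm per}}<\eps_0 .
\end{equation}
Then \eqref{ibvp} has a unique bounded global solution $u$, \eqref{ode} has a unique solution $\X\in C^1[0,\infty)$, and
\begin{equation}\label{spaces}
\begin{gathered}
u-\us\in C([0,\infty);H^2_{\beta+1})\cap L^2(0,\infty;H^3_\beta),\\
\p_x(u-\us)(0,\cdot)\in C[0,\infty)\cap L^2(0,\infty).
\end{gathered}
\end{equation}
Moreover, there is a constant $\X_\infty$ such that $|\X(t)-\X_\infty|\le C\eps e^{-ct}$ and
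\begin{equation}\label{conv}
\sup_{x<0}\big|u-(\phi_{\X_\infty}+\ur-\ubr)\big|(x,t)\to0\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{small} is weaker than that of \cite{Y}, where $\norm{U_0}_{H^3_\beta}$ is small. Our weights move with the shock, as do those in the energy estimates of \cite[Section 5]{Y}. The notation paragraph of \cite{Y} centres them at $x=0$ instead. This affects only the space $L^2(0,\infty;H^3_\beta)$, and with that centre the assertion is false; see Remark~\ref{rem-ex1}.
\end{remark}

\section{Preliminaries and boundary waves}

\subsection{Classical facts}
For $\mu=0$, an entropy solution of \eqref{ibvp} is a bounded Kru\v zhkov solution \cite{K} that attains $u_0$ in $L^1_{\rm loc}$ and satisfies the Bardos--le Roux--N\'ed\'elec boundary condition. For bounded data it is unique, with values in the convex hull of the data \cite{BLN,Otto}. The boundary condition holds in particular if $u(0-,t)=u_b(t)$ for a.e.\ $t$.

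When $\mu=0$ we may therefore modify $f$ outside a large interval so that $c\le f''\le C$. For $t>0$ put
\[
K(x,t)=\max_v\{vx-f(v)t\},\qquad\ell_\pm(x,t)=\bar u_\pm x-f(\bar u_\pm)t,\qquad K_\pm=K-\ell_\pm .
\]
Then $K\in C^2$, $K_x=(f')^{-1}(x/t)$, $K_t=-f(K_x)$, and
\begin{equation}\label{K}
c\,\frac{(x-a_\pm t)^2}{t}\le K_\pm(x,t)\le C\,\frac{(x-a_\pm t)^2}{t},\qquad|K_x-\bar u_\pm|\le C\,\frac{|x-a_\pm t|}{t}.
\end{equation}
The next lemma is the principle behind Lax's formula \cite{Lax}.

\begin{lemma}\label{lem-min}
Suppose that $\Psi$ is locally the minimum of the functions $k+K(x-y,t-\tau)$ over a compact set of parameters $(k,y,\tau)$ with $\tau<t$. Then $\Psi_x$ is a Kru\v zhkov solution, and each of $\Psi_x(x\pm,t)$ equals $K_x(x-y,t-\tau)$ for some minimizer.
\end{lemma}

\begin{proof}
A minimum of functions bounded in $C^2$ is semiconcave. Where $\Psi$ is differentiable, its gradient is that of any minimizing function. This gives $\Psi_t+f(\Psi_x)=0$ a.e.\ and, by compactness, the last assertion. So $\Psi_x$ is a locally BV weak solution. By semiconcavity it has only downward jumps, which is the entropy condition for convex $f$.
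\end{proof}

For $\mu=1$, $f\in C^4$ and $u_b\in H^3_{\rm per}\subset C^{2,1/2}$, we use the following standard parabolic theory; see \cite{LSU,LM} for (P1) and (P2), and \cite{AS} for (P3).
\begin{enumerate}
\item[(P1)] For $u_0\in L^\infty$, \eqref{ibvp} has a unique bounded global solution. It is classical for $t>0$, $x\le0$, and takes values in the convex hull of the data. For $t\ge1$ and $k\le4$ we have $|\p_x^ku|\le C$, with $C$ depending only on $f$, $T$ and bounds for $\norm{u_0}_{L^\infty}$ and $\norm{u_b}_{H^3_{\rm per}}$.
\item[(P2)] If $u_0-\ubl\in H^2$ and $u_0(0)=u_b(0)$, then $u-\ubl\in C([0,t];H^2)\cap L^2(0,t;H^3)$ for every finite $t$.
\item[(P3)] (Harnack's inequality.) If $h\ge0$ solves $h_t+b(x,t)h_x=h_{xx}$ in $(y-2,y)\times\R$, then $\max_{[0,T]}h(y-1,\cdot)\le C_H\min_{[2T,3T]}h(y-1,\cdot)$, where $C_H>1$ depends only on $T$ and $\norm{b}_{L^\infty}$.
\end{enumerate}
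We also use the Gagliardo--Nirenberg inequality on intervals of length one:
\begin{equation}\label{GN}
\norm{g}_{C^3}\le C\norm{g}_{L^1}^{1/5}\norm{g}_{C^4}^{4/5}.
\end{equation}

\subsection{The inviscid boundary wave}

\begin{proof}[Proof of Lemma~\ref{lem-per0}]
Let $G(\tau)=-\int_0^\tau f(u_b)$. For $x<0$ define
\begin{equation}\label{B+}
B_+(x,t)=\min_{\tau<t}\{G(\tau)+K(x,t-\tau)\}=\ell_+(x,t)+\min_{\tau<t}\{K_+(x,t-\tau)-Q(\tau)\}.
\end{equation}
By \eqref{K}, the minimized function tends to $+\infty$ as $\tau\to t$ and as $\tau\to-\infty$. Hence $\ur:=\p_xB_+$ is an entropy solution by Lemma~\ref{lem-min}. It is $T$-periodic because $Q$ is.

The $\tau$-derivative of the minimized function is $f(v)-f(u_b(\tau))$, where $v=K_x(x,t-\tau)$ satisfies $f'(v)<0$. It is negative when $v>\max I$ and positive when $v<\min I$. So every minimizer satisfies
\begin{equation}\label{loc1}
v\in I,\qquad c|x|\le t-\tau\le|x|/\delta_b .
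\end{equation}
Thus $\ur\in I$ and $B_+(0-,t)=G(t)$. Let $t$ be a Lebesgue point of $u_b$ and write $\tau=t-r|x|$. As $x\to0-$,
\[
|x|^{-1}\big[G(\tau)-G(t)+K(x,t-\tau)\big]\to rf(u_b(t))+K(-1,r)
\]
uniformly for $c\le r\le1/\delta_b$. The limit is minimal only where $K_x(-1,r)=u_b(t)$. Hence $\ur(0-,t)=u_b(t)$.

Next, $K_+(x,t-\tau)$ is strictly convex in $\tau$, with minimum $0$ at $\tau_0=t-x/a_+$. Every minimizer in \eqref{B+} satisfies
\begin{equation}\label{loc2}
|\tau-\tau_0|\le T,
\end{equation}
since otherwise moving $\tau$ one period towards $\tau_0$ lowers the value. Now \eqref{K}, \eqref{loc1} and \eqref{loc2} give $|\ur-\ubr|\le C/|x|$. Testing \eqref{B+} with a maximum point of $Q$ in $[\tau_0-T,\tau_0]$ also gives
\begin{equation}\label{Basym}
0\le B_+-\ell_++\max Q\le C/|x| .
\end{equation}

Finally, let $\tilde u$ be another periodic solution with values in $I$ and trace $u_b$. Since $f$ decreases on $I$, Kru\v zhkov's inequality reads $\p_t|\ur-\tilde u|\le\p_x|f(\ur)-f(\tilde u)|$. So $\int_0^T|f(\ur)-f(\tilde u)|\,dt$ is nondecreasing in $x$. It vanishes at $x=0$, whence $\tilde u=\ur$.
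\end{proof}

\subsection{The viscous boundary wave}
Let $\Lambda(v,\tilde v)=\int_0^1f'(\tilde v+r(v-\tilde v))\,dr$ be the slope of the chord of $f$.

\begin{lemma}[Weighted contraction]\label{lem-contr}
Let $u,\tilde u$ be bounded solutions of \eqref{ibvp} with $\mu=1$ and the same boundary data. If $\Lambda(u,\tilde u)\le-2\lambda<0$ everywhere, then $z=u-\tilde u$ satisfies
\[
e^{\lambda^2t}\int_{-\infty}^0e^{\lambda x}|z(x,t)|\,dx+\int_0^te^{\lambda^2\tau}|z_x(0,\tau)|\,d\tau\le\int_{-\infty}^0e^{\lambda x}|z(x,0)|\,dx .
\]
\end{lemma}

\begin{proof}
From $z_t+(\Lambda z)_x=z_{xx}$ we get Kato's inequality $|z|_t+(\Lambda|z|)_x\le|z|_{xx}$. Test it with $e^{\lambda x}\min\{1,|x|/h\}$ and use $z(0,t)=0$. On the right side, the interval $(-h,0)$ contributes $O(h)$, and the corner at $-h$ contributes $-h^{-1}e^{-\lambda h}|z(-h,t)|$. Letting $h\to0$ gives
\[
\frac d{dt}\int e^{\lambda x}|z|\,dx+|z_x(0,t)|\le\int(\lambda\Lambda+\lambda^2)e^{\lambda x}|z|\,dx\le-\lambda^2\int e^{\lambda x}|z|\,dx .
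\]
Multiply by $e^{\lambda^2t}$ and integrate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-per1}]
Take $\lambda=\delta_b/2$. The functions with values in $I$ form a closed subset of $L^1(\R_-,e^{\lambda x}dx)$. By (P1) and Lemma~\ref{lem-contr}, the map $u_0\mapsto u(\cdot,T)$ is a strict contraction of this set. Its fixed point gives $\ur$. The same lemma, with a smaller $\lambda$, gives uniqueness.

Let $m^+(y)$ and $m^-(y)$ be the maximum and the minimum of $\ur(y,\cdot)$. For $\delta>0$, the functions $\pm\ur-\delta e^{-\lambda x}$ are strict subsolutions of $\p_t+f'(\ur)\p_x-\p_x^2$. They are periodic in $t$ and tend to $-\infty$ as $x\to-\infty$, so their maxima over $x\le y$ are attained at $x=y$. Letting $\delta\to0$, we obtain $m^-(y)\le\ur\le m^+(y)$ for $x\le y$. By (P3) for $h=\ur-m^-(y)$ and by periodicity,
\[
m^+(y-1)-m^-(y)\le C_H\big(m^-(y-1)-m^-(y)\big).
\]
It follows that $(m^+-m^-)(y-1)\le(1-C_H^{-1})(m^+-m^-)(y)$. So the nested intervals $[m^-(y),m^+(y)]$ shrink exponentially to a point $\ubr$, which proves the first bound in \eqref{pdecay}. The second follows from (P1) and \eqref{GN}, after decreasing $\theta$.
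\end{proof}

\section{Stability of the inviscid shock}

\subsection{A formula for the solution}
Let $\Psi_0(y)=\int_0^yu_0$. For $t>0$ define
\begin{align}
A(x,t)&=\min_{y\le0}\{\Psi_0(y)+K(x-y,t)\}=\ell_-(x,t)+\min_{y\le0}\{K_-(x-y,t)-P(y)\},\label{A}\\
B(x,t)&=\min_{0\le\tau<t}\{G(\tau)+K(x,t-\tau)\}\quad(x<0),\qquad B(0,t)=G(t).\notag
\end{align}
Thus $B$ is \eqref{B+} with the constraint $\tau\ge0$. By \eqref{loc1} and \eqref{loc2},
\begin{equation}\label{BB}
B=B_+\qquad\text{if }x\ge-\delta_bt\ \text{ or }\ x\ge a_+(t-T).
\end{equation}

\begin{proposition}\label{prop-formula}
Under the assumptions of Theorem~\ref{thm0}, $A(0,t)>B(0,t)$ for all $t>0$, and the entropy solution is $u=\p_x\min\{A,B\}$.
\end{proposition}

\begin{proof}
Consider the function minimized in \eqref{A} at $x=0$. Since $s\le0$, we have $f(\ubl)\le f(\ubr)$. So for $y\le X_I$, by \eqref{hyp0}, its value is at least
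\[
-f(\ubl)t-P(y)>-f(\ubr)t-Q(t)=G(t).
\]
On $(X_I,0)$ its derivative $u_0(y)-K_x(-y,t)$ is negative, because $f'(u_0(y))<0<-y/t$. Hence on $[X_I,0]$ its value is at least $K(0,t)=-t\min f>G(t)$. This proves the first claim.

By Lemma~\ref{lem-min}, $u=\p_x\min\{A,B\}$ is a Kru\v zhkov solution in the open quarter plane. Its values are the slopes $v=K_x$ at minimizers on the broken line formed by the points $(y,0)$ and $(0,\tau)$. We vary the minimizer along this line. If $y<0$, we find $|v|\le\norm{u_0}_{L^\infty}$. If $\tau>0$, we find $v\in I$, as in \eqref{loc1}. At the corner, the two one-sided variations give $-\norm{u_0}_{L^\infty}\le v\le\max I$. So $u$ is bounded, and minimizers lie within horizontal distance $Ct$ of $x$. For $x<-Ct$ the formula is therefore Lax's formula for the Cauchy problem, and $u$ attains $u_0$. Near each boundary point $(0,t)$, the first claim and \eqref{BB} give $u=\ur$, so $u$ has the trace $u_b$.
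\end{proof}

\subsection{The shock curve}

\begin{proof}[Proof of Theorem~\ref{thm0}]
\emph{Step 1. The crossing point.}
Let $d=\ubl-\ubr>0$, so that $\ell_--\ell_+=d\,(x-st)$. Since $K_\pm\ge0$, we have $A\ge\ell_--\norm{P}_{L^\infty}$ and $B\ge\ell_+-\norm{Q}_{L^\infty}$ everywhere. The choices $y=x-a_-t$ and $\tau=t-x/a_+$ give
\[
A\le\ell_-+\norm{P}_{L^\infty}\ \text{ if }x\le a_-t,\qquad B\le\ell_++\norm{Q}_{L^\infty}\ \text{ if }x\ge a_+t .
\]
Put $R=1+(\norm{P}_{L^\infty}+\norm{Q}_{L^\infty})/d$. As $a_+<s<a_-$, it follows that
\begin{equation}\label{signs}
A<B\ \text{ for }x\le st-R,\qquad A>B\ \text{ for }st+R\le x\le0 .
\end{equation}

From now on let $t$ be large. If $x\le st+R$, then $x\le a_-t$, so every minimizer in \eqref{A} has $K_-(x-y,t)\le2\norm{P}_{L^\infty}$. By \eqref{K}, $y=x-a_-t+O(t^{1/2})\le-\kappa t$. Hence
\begin{equation}\label{Aasym}
A_x=\ubl+O(t^{-1/2}),\qquad|A-\ell_-+M|\le\omega(t)\qquad(x\le st+R),
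\end{equation}
where the upper bound for $A$ comes again from $y=x-a_-t$. If $x\ge st-R$, then $B=B_+$ by \eqref{BB}.

On the interval $S_t=[st-R,\min\{st+R,0\}]$ we have $\ubl-\ur\ge2c_0$ for a constant $c_0>0$. For $s<0$ this holds because $\ur=\ubr+O(1/t)$ there. For $s=0$ it holds on all of $\R_-$, because $f'(\max I)<0<f'(\ubl)$. Therefore
\[
\p_x(A-B)\ge c_0\qquad\text{on }S_t .
\]
By \eqref{signs} and Proposition~\ref{prop-formula}, $A-B$ is negative at the left end of $S_t$ and positive at the right end. So it has exactly one zero $X(t)$ in $\R_-$, and $X(t)\in S_t$. We have $u=A_x$ to the left of $X(t)$ and $u=\ur$ to the right. This is \eqref{structure}.

Since $A-B$ is Lipschitz on the strip swept out by $S_t$, the bound $\p_x(A-B)\ge c_0$ makes $X$ Lipschitz. We extend it by a constant to $t\le T_S$. For large $t$ the two alternatives in \eqref{structure} exclude each other on $S_t$, so $X(t)$ is unique.

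\emph{Step 2. The position.}
If $s<0$, insert \eqref{Basym} and \eqref{Aasym} into $A=B_+$ at $x=X(t)$:
\[
d\,(X(t)-st)=M-\max Q+O\big(t^{-1}+\omega(t)\big).
\]
This is \eqref{rate}. If $s=0$, then $f(\ubl)=f(\ubr)$, and
\[
\Pi(x,t):=\ell_--M-B_+=Q(t)-M-\int_x^0(\ubl-\ur(y,t))\,dy
\]
is $T$-periodic in $t$. It satisfies $\Pi_x\ge2c_0$, and $\Pi(0,t)>0$ by \eqref{hyp0}. So it has a unique zero $X_{\rm per}(t)<0$, which is $T$-periodic. By \eqref{Aasym}, $|\Pi(X(t),t)|\le\omega(t)$, whence $|X-X_{\rm per}|\le\omega/(2c_0)$. Two $T$-periodic curves asymptotic to $X$ coincide.
\end{proof}

\begin{remark}[The rate $t^{-1/2}$ can fail]\label{rem-ex0}
Take $f(u)=u^2/2$, $\ubl=-1$, $u_b\equiv\ubr=-3$ and $u_0(y)=-1-\frac14(1+|y|)^{-5/4}$. Then $s=-2$, $Q=0$, $P(y)=(1+|y|)^{-1/4}-1$ and $X_\infty=-1/2$. Condition \eqref{hyp0} holds for every $X_I<0$. At $x=X(t)$ we have $\ell_+\le B=A\le\ell_--P(X(t)+t)$. Hence, for large $t$,
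\[
X(t)-st-X_\infty\ge\tfrac12\big(1+|X(t)+t|\big)^{-1/4}\ge ct^{-1/4}.
\]
\end{remark}

\section{Stability of the viscous shock}

We assume the hypotheses of Theorem~\ref{thm1}, with $\eps$ small. The global solution $u$ is given by (P1) and (P2). We have $|I|\le C\eps$, so $|p|\le C\eps e^{\theta x}$. The compatibility condition reads $U_0'(0)=(u_b(0)-\ubl)(1-\sigma(-\X_0))$. It forces $\X_0<0$, and so $\X_0\le-1/\eps$. We shall use that, for every sufficiently small $\gamma>0$,
\begin{equation}\label{sigma}
|\p_x^k(1-\sigma_Y)|\le Ce^{-\gamma(x+|s|t+|Y|)}\qquad(Y\le0,\ k\le3).
\end{equation}
Up to \eqref{Vsmall}, and whenever they multiply $\eps$, the constants depend only on $f,\phi,T$. The others may depend on the data and on $\beta$.

\subsection{Reduction to the whole line}

\emph{Step 1. Decay near the boundary.}
Let $z=u-\ur$, and let $J$ be the closed interval between $\ubl$ and $\ubr$. The data $u_0=\us(\cdot,0)+U_0'$ and $u_b$ take values within $C\eps$ of $J$, hence so does $u$. By \eqref{RH} and \eqref{E}, $\Lambda(v,\ubr)\le s$ for $v\in J$. By continuity,
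\[
\Lambda(u,\ur)\le s/2=:-2\lambda\qquad\text{everywhere}.
\]
At $t=0$ we have $z=U_0'+(\ubl-\ur)(1-\sigma_{\X_0})$, so $\int e^{\lambda x}|z(x,0)|\,dx\le C\eps$. Lemma~\ref{lem-contr} gives
\begin{equation}\label{zL1}
\int_{-\infty}^0e^{\lambda x}|z(x,t)|\,dx+\int_t^\infty|z_x(0,\tau)|\,d\tau\le C\eps e^{-\lambda^2t}.
\end{equation}
Apply \eqref{GN} on $[x-1,x]$ and use (P1). For $0<\gamma\le\lambda/5$ we get
\begin{equation}\label{zC3}
|\p_x^kz|\le C\min\{1,e^{-\lambda(x+\lambda t)/5}\}\le Ce^{-\gamma(x+\lambda t)}\qquad(t\ge1,\ k\le3).
\end{equation}

\emph{Step 2. The final shift.}
Let $\X_\infty$ be a constant to be chosen, put $\xi=x-st-\X_\infty$, and write $\phi=\phi(\xi)$. Define
\[
V(x,t)=-\int_x^0z(y,t)\,dy-\int_t^\infty z_x(0,\tau)\,d\tau+\int_\xi^\infty(\phi(\eta)-\ubr)\,d\eta .
\]
Then
\begin{equation}\label{Vder}
V_x=u-p-\phi,\qquad V_t=z_x-f(u)+f(\ur)+s(\phi-\ubr).
\end{equation}
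At $t=0$ we can also write $z=U_0'+(\phi_{\X_0}-\ubr)-p(1-\sigma_{\X_0})$. Since $U_0(0)=0$, this gives
\begin{multline*}
V(-\infty,0)=(\ubl-\ubr)(\X_\infty-\X_0)+\int_{-\X_0}^\infty(\phi(\eta)-\ubr)\,d\eta\\
+\int_{-\infty}^0p(1-\sigma_{\X_0})\big|_{t=0}\,dy-\int_0^\infty z_x(0,\tau)\,d\tau .
\end{multline*}
The three integrals are $O(\eps)$ and do not involve $\X_\infty$. We choose $\X_\infty$ so that $V(-\infty,0)=0$. Then $|\X_\infty-\X_0|\le C\eps$, and
\[
V(x,0)=U_0(x)+\int_{-\infty}^x\big[\phi_{\X_0}-\phi_{\X_\infty}-p(1-\sigma_{\X_0})\big]_{t=0}\,dy .
\]
Hence $V(\cdot,0)\in H^3_\beta$ and $|V(\cdot,0)|\le C\eps$. For $-2\le x\le0$, \eqref{sigma}--\eqref{zC3} give
\begin{equation}\label{Vbdry}
|V|\le C\eps e^{-ct}\quad(t\ge0),\qquad|\p_x^kV|\le Ce^{-ct}\quad(t\ge1,\ k\le4).
\end{equation}

\emph{Step 3. The maximum principle.}
Note that $\phi+V_x=\ubr+z$. By \eqref{Vder} and \eqref{profile},
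\begin{equation}\label{Veq}
V_t+f(\phi+V_x)-f(\phi)-V_{xx}=D,
\end{equation}
where
\begin{align*}
D&=f(\ubr+z)+f(\ubr+p)-f(\ubr+z+p)-f(\ubr)\\
&=-zp\int_0^1\!\!\int_0^1f''(\ubr+r_1z+r_2p)\,dr_1dr_2 .
\end{align*}
We use the boundedness of $z$, \eqref{pdecay}, and \eqref{zC3} with $\gamma\le\theta/2$. They give
\begin{equation}\label{D}
|D|\le C\eps e^{c(x-t)}\quad(t\ge0),\qquad|\p_x^jD|\le Ce^{c(x-t)}\quad(t\ge1,\ j\le2).
\end{equation}
The left side of \eqref{Veq} is a linear parabolic operator applied to $V$, with the bounded drift $\Lambda(\ubr+z,\phi)$. By \eqref{Vder} and (P2), $V$ is bounded on bounded time intervals. The maximum principle therefore gives, for all $x\le0$ and $t\ge0$,
\begin{equation}\label{Vsmall}
|V(x,t)|\le\sup|V(\cdot,0)|+\sup|V(0,\cdot)|+\int_0^\infty\norm{D}_{L^\infty}\,d\tau\le C\eps .
\end{equation}

\emph{Step 4. Cutting off the boundary.}
Fix a smooth $\chi(x)\in[0,1]$ with $\chi=1$ for $x\le-2$ and $\chi=0$ for $x\ge-1$. Let $W=\chi V$, extended by zero to $\R$, and $w=W_x$. Then $|W|\le C\eps$ and $|w|\le C$. In the variables $(\xi,t)$,
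\begin{equation}\label{Weq}
W_t+b\,W_\xi-W_{\xi\xi}=F-N,\qquad b(\xi)=f'(\phi)-s,
\end{equation}
where
\begin{align*}
N&=f(\phi+w)-f(\phi)-f'(\phi)w=O(w^2),\\
F&=\chi D-2\chi'V_x-\chi''V+f(\phi+w)-f(\phi)-\chi\,[f(\phi+V_x)-f(\phi)].
\end{align*}
The difference $F-\chi D$ is supported in $-2\le x\le-1$. It is a $C^4$ function of $(x,\phi,V,V_x)$ that vanishes when $V=V_x=0$. So \eqref{Vbdry} and \eqref{D} for $t\ge1$, and (P2) and \eqref{pdecay} for $t\le1$, give
\begin{equation}\label{F}
|\p_\xi^jF|_r\le C_re^{-ct}\qquad(t\ge0,\ j\le2,\ r\ge0).
\end{equation}

\subsection{Energy estimates}
In this subsection integrals are over $\xi\in\R$, and we take $\jx^r$ as the weight in $|\cdot|_r$. The weighted integrals that occur are finite on bounded time intervals. To see this, first run each estimate with its weight multiplied by $e^{-\delta\jx}$. The logarithmic derivative of the new weight is bounded uniformly in $\delta\in(0,1)$, so Gronwall's inequality allows $\delta\to0$.

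\begin{lemma}[Basic estimate]\label{lem-basic}
We have $\int_0^\infty|w|_\beta^2\,dt<\infty$, and \eqref{conv} holds.
\end{lemma}

\begin{proof}
Let $\psi(\xi)=\xi\jx^{\beta-1}-\psi_0$, with the constant $\psi_0$ chosen so that $\int\psi\sigma'=0$. The function $\psi$ is increasing. Define
\[
\rho(\xi)=\frac1{\sigma'(\xi)}\int_\xi^\infty\psi\sigma'\,d\eta .
\]
The integral vanishes at $\pm\infty$, and it first increases and then decreases. So $\rho>0$. Since $\sigma''=b\sigma'$, we have $\rho'+b\rho=-\psi$. By l'H\^opital's rule, $\rho/\psi\to1/(s-a_\pm)$ as $\xi\to\pm\infty$. Hence $c\jx^\beta\le\rho\le C\jx^\beta$ and $|\rho'|\le C\rho$.

Multiplying \eqref{Weq} by $2\rho W$ and using $-(\rho'+b\rho)'=\psi'$, we get
\[
\frac d{dt}\int\rho W^2+2\int\rho w^2+\int\psi'W^2=2\int\rho W(F-N).
\]
By \eqref{Vsmall}, $2|WN|\le C\eps w^2\le w^2$. With $\psi'>0$ and \eqref{F}, this yields
\[
\frac d{dt}\int\rho W^2+\int\rho w^2\le Ce^{-ct}\Big(1+\int\rho W^2\Big).
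\]
Gronwall's inequality proves the first claim.

In particular $w\in L^2(\R\times\R_+)$. By (P1) and \eqref{Vder}, $w$ is Lipschitz in $(x,t)$ for $t\ge1$. Hence $\norm{w(t)}_{L^\infty}\to0$. Since $u-p-\phi=V_x$ equals $w$ for $x\le-2$ and obeys \eqref{Vbdry} elsewhere, \eqref{conv} follows.
\end{proof}

The next lemma is needed only for \eqref{spaces}. It uses no smallness.

\begin{lemma}[Higher derivatives]\label{lem-high}
We have $w\in C([0,\infty);H^2_{\beta+1})\cap L^2(0,\infty;H^3_\beta)$.
\end{lemma}

\begin{proof}
Write $w_j=\p_\xi^jw$, and let $0\le j\le2$ and $r\ge0$. Differentiating \eqref{Weq} $j+1$ times gives
\[
\p_tw_j+b\,w_{j+1}-\p_\xi^2w_j=\p_\xi^{j+1}(F-N)+O\Big(|\phi'|\sum_{i\le j}|w_i|\Big).
\]
Since $w$ is bounded, the chain rule gives
\[
|\p_\xi^jN|\le C|w||w_j|+C|\phi'|\sum_{i<j}|w_i|+C\,\mathbf 1_{j=2}\,w_1^2 .
\]
Multiply the equation by $2\jx^rw_j$. Integrate by parts once in the transport, diffusion and $F-N$ terms, and use Young's inequality and \eqref{F}. The result is
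\begin{multline}\label{high}
\frac d{dt}|w_j|_r^2+|w_{j+1}|_r^2\le C\norm{w}_{L^\infty}^2|w_j|_r^2\\
+C\big(|w_j|_{r-1}^2+\norm{w}_{H^j}^2+e^{-ct}+\mathbf 1_{j=2}\,|w_1^2|_r^2\big).
\end{multline}
For $j=r=0$ the right side is integrable over $(0,\infty)$ by Lemma~\ref{lem-basic}. Hence so is $\norm{w}_{L^\infty}^2\le\norm{w}_{H^1}^2$.

Now take $r=\beta+j+1$, for $j=0,1,2$ in turn. Each time, the second line of \eqref{high} is integrable by Lemma~\ref{lem-basic} and the preceding cases. For $j=2$ this uses
\[
|w_1^2|_{\beta+3}^2\le\norm{\jx^{1/2}w_1}_{L^\infty}^2|w_1|_{\beta+2}^2\le C\big(|w_1|_1^2+|w_2|_1^2\big)|w_1|_{\beta+2}^2 .
\]
Gronwall's inequality thus gives
\[
\sup_{t\ge0}|w_j|_{\beta+j+1}^2+\int_0^\infty|w_{j+1}|_{\beta+j+1}^2\,dt<\infty\qquad(j=0,1,2).
\]
Finally, on bounded time intervals $\jx^{r/2}w_j$ lies in $L^2_tH^1$, and by the equation its time derivative lies in $L^2_tH^{-1}$. So it is continuous with values in $L^2$.
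\end{proof}

\subsection{The shift and the end of the proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
It remains to solve \eqref{ode} and to prove \eqref{spaces}. Since $W\in H^1(\R)$, we have $V(-\infty,t)=0$. So the excess mass relative to the ansatz with shift $Y$ is
\[
\M(Y,t):=\int_{-\infty}^0(u-\phi_Y-p\sigma_Y)\,dx=V(0,t)+\int_{-\infty}^0\big[\phi_{\X_\infty}-\phi_Y+p(1-\sigma_Y)\big]dx .
\]
This function is $C^1$. Put $q=f(\ur)-f(\ubr)-p_x$, so that $p_t=-q_x$. By \eqref{Vder} and one integration by parts,
\begin{align*}
\p_Y\M&=\int_{-\infty}^0(\ur-\ubl)\p_x\sigma_Y\,dx,\\
-\p_t\M&=\int_{-\infty}^0(q-sp)\p_x\sigma_Y\,dx+\big[q(1-\sigma_Y)-z_x-s(\phi_Y-\ubr)\big]_{x=0}.
\end{align*}
For $Y=\X$ the last bracket equals the bracket in \eqref{ode}. This follows from \eqref{profile} and
\[
\p_x(u-\us)=z_x+p_x(1-\sigma_\X)-p\,\p_x\sigma_\X-\p_x\phi_\X .
\]
Since $\M(\X_0,0)=U_0(0)=0$, problem \eqref{ode} is therefore equivalent to $\M(\X(t),t)=0$.

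Now $|\p_Y\M|\ge c\,\sigma(-st-Y)$. So $\p_Y\M$ never vanishes, and it is bounded away from zero for $Y\le0$. By \eqref{sigma} and \eqref{Vbdry}, $|\M(\X_\infty,t)|\le C\eps e^{-ct}$. Hence $\M(\cdot,t)$ has exactly one zero $\X(t)$. It is $C^1$ in $t$, and $|\X(t)-\X_\infty|\le C\eps e^{-ct}$.

Finally,
\[
u-\us=w+\p_x\big((1-\chi)V\big)+(\phi_{\X_\infty}-\phi_\X)+p(1-\sigma_\X).
\]
The first term is covered by Lemma~\ref{lem-high} and vanishes near $x=0$. The second is supported in $[-2,0]$, and is covered by (P2) on bounded time intervals and by \eqref{Vbdry} for $t\ge1$. The last two are continuous in $t$ and decay exponentially in $H^3$ with any polynomial weight, by the bound on $\X-\X_\infty$, \eqref{pdecay} and \eqref{sigma}. This proves the first line of \eqref{spaces}. The second follows by taking traces.
\end{proof}

\begin{remark}[The weights must move with the shock]\label{rem-ex1}
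Take $f(u)=u^2-4u$, $\ubl=3$ and $u_b\equiv\ubr=0$. Then $s=-1$ and $\phi(\xi)=3/(1+e^{3\xi})$. For a constant $Y<0$, the functions
\[
\Theta_k=e^{kY-k(4-k)t}\Big(e^{-kx}-\frac k{4-k}\,e^{-(4-k)x}\Big)
\]
solve $\Theta_t=\Theta_{xx}+4\Theta_x$ with $\Theta_x(0,t)=0$. Let $\alpha=1+\beta/2$, $0<\eta<1$, and
\[
\Theta=1+\Theta_3+\eta\int_0^{1/2}r^{\alpha-1}\Theta_{3-r}\,dr .
\]
For large $|Y|$ we have $\Theta>0$, and by the Cole--Hopf transformation $u=-\Theta_x/\Theta$ solves \eqref{ibvp}. Here $\p_x^kU_0=O(|x|^{-\alpha-k})$ as $x\to-\infty$, so $U_0\in H^3_\beta$. If we take first $|Y|$ large and then $\eta$ small, $\norm{U_0}_{H^3_\beta}+|\X_0|^{-1}$ is as small as we wish, for either centre of the weight.

For bounded $\xi=x+t-Y$ and $t\to\infty$, we have, together with all $x$-derivatives,
\[
\Theta=1+e^{-3\xi}\big(1+\eta\,\Gamma(\alpha)(3t)^{-\alpha}\big)+o(t^{-\alpha}).
\]
Thus $\X_\infty=Y$. Since $\X-\X_\infty$ decays exponentially, $u-\us=-ct^{-\alpha}\phi'(\xi)+o(t^{-\alpha})$ in the same sense. Hence $\int\langle x\rangle^{\beta+3}|\p_x^3(u-\us)|^2dx\ge ct^{\beta+3-2\alpha}=ct$ for large $t$, which is not integrable in time.
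\end{remark}

\end{document}
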